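\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\spd}{spd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hreg}{hreg}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Clean skeletons and Stanley's conjecture]{Clean skeletons and a logarithmic form of Stanley's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
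Let $I\subset S=K[x_1,\ldots,x_n]$ be a monomial ideal generated in degrees at most $d$, with $\depth S/I=n-p$. We prove that the skeletons of $S/I$ of dimension at most $n-6p^2\ln(6+6d/p)$ are clean, and vertex decomposable if $I$ is squarefree. For vertex decomposability the logarithmic dependence on $d$ is optimal. The same expression bounds the Stanley depth of every quotient of monomial ideals from below in terms of its depth, and the depth in terms of the Stanley depth. We also obtain a bound of this kind for arbitrary multigraded modules, and a corresponding form of Soleyman Jahan's conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $I$ a monomial ideal of $S=K[x_1,\ldots,x_n]$. Herzog, Soleyman Jahan and Zheng \cite{HSZ} attach to $I$ a chain of skeleton ideals $I_j$ with $\dim S/I_j=j$. They show that $S/I_j$ is Cohen--Macaulay exactly when $j\leq\depth S/I$, which extends a theorem of Smith \cite{Sm} and Hibi \cite{Hi} on simplicial complexes.

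Their work was motivated by two conjectures. A \emph{Stanley decomposition} of a finitely generated $\ZZ^n$-graded module $M$ is a finite direct sum decomposition $M=\bigoplus_s u_sK[Z_s]$ of vector spaces, where $u_s$ is homogeneous, $Z_s$ is a set of variables and $u_sK[Z_s]$ is free over $K[Z_s]$. The largest possible value of $\min_s|Z_s|$ is denoted by $\sdepth M$, and the smallest possible value of $\max_s\deg u_s$ by $\hreg M$. Stanley \cite{St} conjectured that $\sdepth M\geq\depth M$, and Soleyman Jahan that $\hreg M\leq\reg M$; see \cite{So}.

Duval, Goeckner, Klivans and Martin \cite{DGKM} found a Stanley--Reisner ring which violates the first inequality, and by Alexander duality \cite{So} the second fails as well. The question behind the conjectures remains: how much do depth and regularity say about Stanley decompositions? Katth\"an \cite{Ka} proposed the inequality $\sdepth S/I\geq\depth S/I-1$. The known general lower bounds for the Stanley depth, however, use other data, such as the number of generators \cite{HVZ,Ok} or the lcm-lattice \cite{KS}; see also the survey \cite{He}.

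In this paper we show that both conjectures become true once a square and a logarithm are allowed. For positive integers $p$ and $d$ put
\[
B(p,d)=6p^2\ln(6+6d/p).
\]
Let $I\subsetneq J$ be monomial ideals generated in degrees at most $d$. We prove that
\begin{align*}
\depth J/I\geq n-p\quad&\Longrightarrow\quad \sdepth J/I\geq n-B(p,d),\\
\sdepth J/I\geq n-p\quad&\Longrightarrow\quad \depth J/I\geq n-B(p,d).
\end{align*}
The loss does not depend on the number of variables or of generators. For squarefree ideals one may take $d=n$. Hence, if one of the two invariants is $n-o(\sqrt{n/\ln n})$, then the other is $n-o(n)$.

In Section~1 we decompose $J/I$ by repeatedly splitting off the multiples of a variable. The main result is Theorem~\ref{main}, which controls the dimensions of the resulting pieces. It implies that the skeleton $S/I_j$ is clean for $j\leq n-B(p,d)$. For a simplicial complex the corresponding skeleton is even vertex decomposable; see Corollary~\ref{skeleton}. In Theorem~\ref{sharp} we use arrangements of half-planes to construct complexes for which a loss of order $p\ln d$ does occur. So for each fixed $p\geq3$, the largest possible gap between Cohen--Macaulay and vertex decomposable skeletons has exact order $\ln d$.

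In Section~2 we deduce the two implications above and extend the first one to all multigraded modules. In Section~3 we show that $\reg J/I\leq r$ implies $\hreg J/I\leq 9r^2\ln(6+6n/r)$. As a by-product we bound the collapsibility number of a simplicial complex in terms of its Leray number and the logarithm of its number of vertices.

For squarefree ideals our splittings are decision trees; see \cite{Jo} for decision trees on simplicial complexes. The strategy of querying a variable which occurs in many generators is a standard one in the theory of Boolean functions \cite{EH,FK,LS}. The closest earlier result that we know is due to Knop, Lovett, McGuire and Yuan \cite{KLMY}. They bound the number of answers $0$ in a decision tree by a hitting set parameter times the logarithm of the number of terms of the function. The squarefree case of Proposition~\ref{greedy} is their argument in another language. What we add is that the depth, and also the Stanley depth, controls both factors of such a bound. We also adapt the method to arbitrary exponents, to modules and to the regularity.

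Our estimates are weaker than Katth\"an's conjecture, which we do not decide here. We prove that the logarithm is optimal only for vertex decomposability, and we do not determine the best exponent of $p$.

\section{Splitting trees and skeletons}

Let $X=\{x_1,\ldots,x_n\}$, and let $\epsilon_i$ be the $i$th unit vector of $\NN^n$. All modules are finitely generated and $\NN^n$-graded, and $\deg$ denotes the total degree. We write $\mu(M)$ for the minimal number of generators of $M$. If $M\neq0$ is a module over a polynomial ring in $n$ variables, we put $\spd M=n-\sdepth M$, in analogy with $\pd M=n-\depth M$.

For a variable $x_i$ we define
\[
M:x_i=\bigoplus_{a\in\NN^n}M_{a+\epsilon_i},\qquad M\setminus x_i=\bigoplus_{a(i)=0}M_a .
\]
The \emph{colon} $M:x_i$ is an $S$-module, graded so that $M_{a+\epsilon_i}$ has degree $a$. The \emph{deletion} $M\setminus x_i$ is a module over $S'=K[X\setminus\{x_i\}]=S/(x_i)$. There is an exact sequence
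\begin{equation}\label{split}
0\longrightarrow (M:x_i)(-\epsilon_i)\longrightarrow M\longrightarrow M\setminus x_i\longrightarrow0 .
\end{equation}
For monomial ideals $I\subset J$, the colon of $J/I$ is $(J:x_i)/(I:x_i)$ and the deletion is $(J\cap S')/(I\cap S')$. A module obtained from $M$ by a sequence of colons and deletions is called a \emph{minor} of $M$. We always regard it as a module over the polynomial ring in the variables which have not been deleted.

A \emph{splitting tree} of $M$ is a finite binary tree of modules with root $M$ and the following two properties. The children of an inner node $N$ are $N:x_i$ and $N\setminus x_i$, for some variable $x_i$ of its ring. Each leaf is a free module generated in degree $0$, possibly the zero module.

Let $\delta(M)$ be the least $k$ for which $M$ has a splitting tree with at most $k$ deletions on every path from the root to a nonzero leaf. Define $\gamma(M)$ in the same way with colons in place of deletions. For $M=J/I$ these numbers do not depend on $K$.

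By (\ref{split}), a splitting tree gives a filtration of $M$ whose factors have the form $K[Z](-c)$. Here $X\setminus Z$ is the set of variables deleted on the path to a nonzero leaf, and $|c|=\sum_i c(i)$ is the number of colons on this path. Lifting the generators of the factors, we obtain a Stanley decomposition of $M$. Therefore
\begin{equation}\label{tree}
\pd M,\ \spd M\leq\delta(M)\qquad\text{and}\qquad \reg M,\ \hreg M\leq\gamma(M).
\end{equation}

\begin{Lemma}\label{minor}
Let $N$ be a nonzero minor of $M$. Then $\pd N\leq\pd M$ and $\reg N\leq\reg M$. If $M=J/I$, then also $\spd N\leq\spd M$. Upper bounds for the degrees of the generators and relations of $M$ remain valid for $N$.
\end{Lemma}

\begin{proof}
Both operations are exact functors. The colon sends $S(-a)$ to $S(-a+\epsilon_i)$ if $a(i)>0$, and to $S(-a)$ otherwise. The deletion sends it to $0$ if $a(i)>0$, and to $S'(-a)$ otherwise. Applying them to a minimal free resolution of $M$ gives all assertions except the one on $\spd$.

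A Stanley decomposition of $J/I$ is a partition of the monomials of $J\setminus I$ into sets $x^cK[Z]$. The colon turns such a set into the empty set or into a set with the same $Z$. The deletion turns it into the empty set or into $x^cK[Z\setminus\{x_i\}]$. In neither case does the number of variables outside $Z$ increase.
\end{proof}

For a nonzero quotient $M=J/I$ of monomial ideals we set
\[
\pi(M)=\min\{\pd M,\spd M\}.
\]
By Lemma~\ref{minor}, $\pi$ does not increase on passing to a nonzero minor. The next two lemmas show that $\pi$ controls the number of generators and the heights. From now on $p$, $d$ and $m$ are positive integers.

\begin{Lemma}\label{count}
{\em (a)} Suppose that $\dim_KM_a\leq m$ for all $a$ and $\pd M\leq p$, or that $M=J/I$, $m=1$ and $\spd M\leq p$. Then a minimal system of homogeneous generators $u$ of $M$ satisfies
\begin{equation}\label{kraft}
\sum_u t^{\deg u}\leq m(1-t)^{-p}\qquad\text{for } 0<t<1.
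\end{equation}
In particular, at most $m\,(e(1+d/p))^p$ of these generators have degree $\leq d$.

{\em (b)} If $\pi(S/I)\leq p$, then $I$ has at most $(2e(1+d/p))^p$ minimal generators of degree $\leq d$.
\end{Lemma}

\begin{proof}
(a) The Hilbert series of $M$ satisfies $H_M(t)\leq m(1-t)^{-n}$ for $0<t<1$. Suppose first that $\pd M\leq p$. To prove (\ref{kraft}) we may assume that $p\leq n$ and that $K$ is infinite. Let $\overline M$ be the quotient of $M$ by a regular sequence of $n-p$ linear forms. It has the same generator degrees as $M$, so
\[
\sum_u t^{\deg u}\leq H_{\overline M}(t)=(1-t)^{n-p}H_M(t)\leq m(1-t)^{-p}.
\]

In the second case choose a Stanley decomposition $M=\bigoplus_s x^{c_s}K[Z_s]$ with $n-|Z_s|\leq p$ for all $s$. Then
\begin{equation}\label{spaces}
(1-t)^p\sum_s t^{|c_s|}\leq\sum_s t^{|c_s|}(1-t)^{n-|Z_s|}=(1-t)^nH_M(t)\leq1 .
\end{equation}
Every minimal monomial generator of $M$ is one of the $x^{c_s}$, and (\ref{kraft}) follows. For the last assertion take $t=d/(d+p)$ and use $(1+p/d)^d\leq e^p$.

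(b) If $\pd S/I\leq p$, we apply (a) to $I$. Otherwise we choose a Stanley decomposition of $S/I$ as above. The numerator of the multigraded Hilbert series of $S/I$ is
\[
\sum_s x^{c_s}\prod_{x_i\notin Z_s}(1-x_i).
\]
Each minimal generator of $I$ occurs in this polynomial with coefficient $-1$. Hence it is the product of some $x^{c_s}$ and a squarefree monomial in $X\setminus Z_s$. By (\ref{spaces}), the sum of $t^{\deg u}$ over the minimal generators of $I$ is therefore at most $(1+t)^p(1-t)^{-p}\leq2^p(1-t)^{-p}$. We conclude as in (a).
\end{proof}

\begin{Lemma}\label{heights}
Let $M=J/I\neq0$ and $\pi(M)\leq p$. Then $\height I\leq p$. If $J\neq S$, then $\height J\leq 3p+1$, and if in addition $I=0$, then $\height J\leq2p+1$.
\end{Lemma}

\begin{proof}
If $\pd M\leq p$, then any associated prime of $M$ contains $I$ and has height at most $p$. If $\spd M\leq p$, there is a Stanley space $x^cK[Z]$ in $M$ with $n-|Z|\leq p$. Then $I\cap K[Z]=0$, so $I\subset(X\setminus Z)$. This proves the first claim.

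Next let $I=0$ and $J\neq S$. If $\pd J\leq p$, then $\height J\leq\pd S/J\leq p+1$. Suppose that $\spd J\leq p$, and let $(x_1,\ldots,x_h)$ be a minimal prime of $J$. For each of the other variables, take the colon sufficiently often and then delete the variable. The resulting minor $L\subset K[x_1,\ldots,x_h]$ has minimal generators $x_1^{a_1},\ldots,x_h^{a_h}$, and possibly others. By Lemma~\ref{minor}, $L$ has a Stanley decomposition containing spaces $x_i^{a_i}K[Z_i]$ with $h-|Z_i|\leq p$. For $i\neq j$, the monomial $x_i^{a_i}x_j^{a_j}$ lies in at most one of these spaces, so $x_j\notin Z_i$ or $x_i\notin Z_j$. Thus $\binom h2\leq hp$, that is, $h\leq2p+1$.

In general, choose a set $P$ of at most $p$ variables with $I\subset(P)$. Deleting these variables gives the minor $J\cap K[X\setminus P]$ of $M$. It is a proper ideal, so it is contained in an ideal generated by at most $2p+1$ variables. Together with $P$, these variables generate an ideal containing $J$.
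\end{proof}

\begin{Proposition}\label{greedy}
Let $I$ be a nonzero proper monomial ideal. Suppose that every minor of $I$ which is a proper ideal has height at most $h$. Then
\[
\delta(S/I),\ \delta(I)\leq1+h\ln\mu(I).
\]
\end{Proposition}

\begin{proof}
Let $L$ be a nonzero proper minor of $I$. Since $\height L\leq h$, some variable $x_i$ divides at least $\mu(L)/h$ of its minimal generators. We split $L$ at $x_i$. Then
\[
\mu(L:x_i)\leq\mu(L)\qquad\text{and}\qquad\mu(L\setminus x_i)\leq(1-1/h)\mu(L).
\]
The colon lowers the sum of the degrees of the generators, and the deletion lowers the number of variables. So the process stops, and each leaf is the zero ideal or the unit ideal. We obtain a splitting tree of $I$ and, by passing to quotients, one of $S/I$.

Consider a path with $k\geq1$ deletions. Just before the last of them the ideal is nonzero. Hence $1\leq\mu(I)e^{-(k-1)/h}$, as required.
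\end{proof}

We now come to the main result of this section.

\begin{Theorem}\label{main}
Let $I\subsetneq J$ be monomial ideals generated in degrees at most $d$. If $\pd J/I\leq p$ or $\spd J/I\leq p$, then $\delta(J/I)\leq B(p,d)$.
\end{Theorem}

\begin{proof}
Put $\Lambda=p\ln(6+6d/p)$. Every nonzero minor $N=J'/I'$ of $M=J/I$ satisfies $\pi(N)\leq p$, and $I'$ and $J'$ are generated in degrees at most $d$. We construct a splitting tree in two stages.

Suppose that $N\neq0$ and that $J'$ is a proper ideal. By Lemma~\ref{heights}, some variable $x_i$ divides at least $\mu(N)/(3p+1)$ of the minimal generators of $N$. We split at $x_i$. The colon does not increase $\mu(N)$, and it lowers the sum of the degrees of the generators. The deletion multiplies $\mu(N)$ by at most $1-1/(3p+1)$. So this stage stops, and each of its end nodes is zero or of the form $S'/I'$. By Lemma~\ref{count}(a), a path to a nonzero end node contains at most $(3p+1)\ln\mu(M)\leq(3p+1)\Lambda$ deletions.

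Now let $S'/I'$ be a nonzero end node. If $I'=0$, it is a leaf. Otherwise Lemma~\ref{heights}, applied to the minors of $S'/I'$, shows that Proposition~\ref{greedy} holds for $I'$ with $h=p$. By Lemma~\ref{count}(b) we have $\ln\mu(I')\leq\Lambda$. Altogether
\[
\delta(M)\leq(3p+1)\Lambda+p\Lambda+1\leq6p\Lambda=B(p,d).\qedhere
\]
\end{proof}

To apply this to skeletons, choose $g\in\NN^n$ such that $a\leq g$ for all minimal generators $x^a$ of $I$. As in \cite{HSZ}, let $I_j$ be the ideal generated by $I$ and all monomials $x^a$ with
\[
|\{i: a(i)\geq g(i)\}|>j .
\]
If $I=I_\Delta$ and $g=(1,\ldots,1)$, then $I_j$ is the Stanley--Reisner ideal of $\Delta^{(j)}=\{F\in\Delta:|F|\leq j\}$.

A module is \emph{clean} if it has a prime filtration in which only its minimal primes occur \cite{Dr}. A pure complex is \emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link and deletion are vertex decomposable, the deletion having the same dimension as the complex. Such a vertex is called a \emph{shedding vertex}. Vertex decomposable complexes are shellable, and all their links are vertex decomposable \cite{PB}.

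We call a splitting tree of $S/I$ \emph{reduced} if each inner node $S'/I'$ is split at a variable which divides a minimal generator of $I'$. If a node $N$ is split at any other variable $x_i$, then $N:x_i=N$, and we may replace the subtree at $N$ by the subtree at this child. So $\delta(S/I)$ and $\gamma(S/I)$ are attained by reduced trees.

\begin{Corollary}\label{skeleton}
Let $I$ be a proper monomial ideal generated in degrees at most $d$, let $g\geq(1,\ldots,1)$, and suppose that $\depth S/I\geq n-p$. Then $S/I_j$ is clean for $0\leq j\leq n-B(p,d)$. If $I=I_\Delta$, then $\Delta^{(j)}$ is vertex decomposable for these $j$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}, $S/I$ has a reduced splitting tree in which every nonzero leaf has at least $j$ variables. We show, by induction on the size of such a tree, that $S/I_j$ has a splitting tree in which every nonzero leaf has exactly $j$ variables. In this induction $g$ may have zero entries and $I$ may be the unit ideal.

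If $g(i)>0$, then $I_j:x_i$ is the $j$th skeleton ideal of $I:x_i$ with respect to $g-\epsilon_i$. Similarly, $I_j\setminus x_i$ is the $j$th skeleton ideal of $I\setminus x_i$ with respect to the restriction of $g$. This gives the inductive step, because the tree is reduced.

It remains to treat the leaves. The case $I=S$ is trivial, so let $I=0$ and $n\geq j$. If $n=j$, then $I_j=0$. If $n>j$ and $g=0$, then $I_j=S$. Otherwise we split at any $x_i$ with $g(i)>0$ and use induction on $n+|g|$.

Thus $S/I_j$ has a prime filtration all of whose factors have dimension $j$. Hence it is clean.

For $I=I_\Delta$ we argue by the same induction. The cases $j=0$ and $I=0$ are clear. Let the root be split at $x_i$. The subtree at the deletion shows that the $j$th skeleton of $\Delta\setminus i$ is vertex decomposable of dimension $j-1$. If $i$ is not a vertex of $\Delta$, we are done. Otherwise the subtree at the colon never uses $x_i$ again. So it is a splitting tree for the link of $i$ whose nonzero leaves have at least $j-1$ variables. Hence the $(j-1)$st skeleton of the link is vertex decomposable of dimension $j-2$, and $i$ is a shedding vertex of $\Delta^{(j)}$.
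\end{proof}

The logarithm in Corollary~\ref{skeleton} cannot be avoided.

\begin{Theorem}\label{sharp}
Let $t,k\geq1$. There is a simplicial complex $\Delta$ with $n=2t\cdot3^k$ vertices such that $I_\Delta$ is generated in degrees at most $2\cdot3^k$, $\depth K[\Delta]\geq n-3t$ for every field $K$, and $\Delta^{(j)}$ is not vertex decomposable for $n-t(k+2)<j\leq\dim\Delta+1$.
\end{Theorem}

\begin{proof}
We first construct families $\HH_k$ of $n_k=2\cdot3^k$ closed half-planes in $\RR^2$ with empty intersection. Let $\HH_0$ consist of the half-planes $y\geq1$ and $y\leq-1$.

Suppose that $\HH_k$ is given. After a rotation, none of its boundary lines is vertical. Apply the map $(x,y)\mapsto(\eta x,\eta^2y)$ and let $\eta\to0$. The boundary lines tend to the $x$-axis, and each nonempty intersection of members of $\HH_k$ contains a point tending to the origin.

Let $q_1,q_2,q_3$ be the vertices of an equilateral triangle with side $1$, and let $D_i$ be the disc of radius $1/4$ about $q_i$. Place a copy $C_i$ of the compressed family with its origin at $q_i$ and its $x$-axis along the altitude through $q_i$. For small $\eta$ we have:
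\begin{enumerate}
\item[(i)] every member of $C_i$ contains a disc $D_l$ with $l\neq i$;
\item[(ii)] every nonempty intersection of members of $C_i$ meets $D_i$.
\end{enumerate}
We let $\HH_{k+1}$ be the disjoint union of $C_1$, $C_2$ and $C_3$.

Let $\Delta_k$ be the complex of all $A\subset\HH_k$ such that the half-planes not in $A$ have empty intersection. Then $\Delta_0=\{\emptyset\}$. For $k\geq1$ every element of $\HH_k$ is a vertex of $\Delta_k$, but $\HH_k$ is not a face.

The complex $\Delta_k$ is the Alexander dual of the nerve $\Gamma$ of $\HH_k$. Induced subcomplexes of $\Gamma$ are nerves of convex sets in the plane, so they have no homology in dimensions $\geq2$; see \cite{We}. By Hochster's formula, $\reg K[\Gamma]\leq2$. Alexander duality, recalled in (\ref{dual}) below, gives $\pd I_{\Delta_k}\leq2$. Hence $\pd K[\Delta_k]\leq3$.

Let $v\in\HH_{k+1}$. By (i) we may assume that $v\in C_1$ and $D_2\subset v$. Put $\sigma=(C_1\cup C_3)\setminus\{v\}$. By (ii), a subfamily of $C_2$ has empty intersection if and only if it has empty intersection with $v$. Therefore
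\begin{equation}\label{link}
\text{the link of $\sigma$ in $\Delta_{k+1}\setminus v$ is a copy of $\Delta_k$.}
\end{equation}

Now let $\Delta$ be a join $\Delta_{k_1}*\cdots*\Delta_{k_t}$ with $k_i\geq0$, on a ground set of size $n=\sum_in_{k_i}$. Put $\kappa=\sum_i(k_i+2)$, and note that $n\geq\kappa$. We claim that if $0\leq j\leq\dim\Delta+1$ and $\Delta^{(j)}$ is vertex decomposable, then $n-j\geq\kappa$.

We use induction on $\kappa$. The claim is clear for $j=0$, so let $j\geq1$. Then some $k_i$ is positive, and $\Delta^{(j)}$ is not a simplex. So it has a shedding vertex $v$, which belongs to a factor with $k_i\geq1$. Choose $\sigma$ in this factor as in (\ref{link}). The link $\Delta'$ of $\sigma$ in $\Delta\setminus v$ is a join of the same kind. Its ground set has size $n'=n-|\sigma|-1$, and $\kappa'=\kappa-1$.

If $j<|\sigma|$, then $n-j>n'+1\geq\kappa$. Otherwise $\Delta'^{(j-|\sigma|)}$ is the link of $\sigma$ in $(\Delta\setminus v)^{(j)}$. It is therefore vertex decomposable of dimension $j-|\sigma|-1$. By induction $n'-(j-|\sigma|)\geq\kappa-1$, that is, $n-j\geq\kappa$. This proves the claim.

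The join of $t$ copies of $\Delta_k$ has all the required properties.
\end{proof}

\section{Applications to Stanley decompositions}

Theorem~\ref{main} and (\ref{tree}) give the two implications of the introduction. Since $\delta(J/I)$ does not depend on the field, they also compare depths over different fields.

\begin{Corollary}\label{stanley}
Let $I\subsetneq J$ be monomial ideals generated in degrees at most $d$. Suppose that $\sdepth J/I\geq n-p$, or that $\depth J/I\geq n-p$ over some field. Then
\[
\sdepth J/I\geq n-B(p,d)\qquad\text{and}\qquad\depth J/I\geq n-B(p,d)
\]
over every field.
\end{Corollary}

Herzog has asked for a comparison of $\sdepth I$ with $\sdepth S/I$; see \cite{He}. Our method gives an estimate in both directions.

\begin{Corollary}\label{ideal}
Let $I$ be a nonzero proper monomial ideal generated in degrees at most $d$, and consider the three numbers $\pd S/I$, $\spd S/I$ and $\spd I$.
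\begin{enumerate}
\item[(a)] If one of them is at most $p$, then all are at most $B(p,d)$.
\item[(b)] If the associated primes of $S/I$ have height at most $h$, then all three are at most $1+h\ln\mu(I)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (a), Lemmas~\ref{minor} and~\ref{heights} show that the proper minors of $I$ have height at most $2p+1$. Lemma~\ref{count} gives $\ln\mu(I)\leq p\ln(6+6d/p)$.

In (b), $I$ is an intersection of ideals generated by at most $h$ powers of variables. Colons and deletions preserve this property, up to components which become the unit ideal. So the proper minors of $I$ have height at most $h$.

In both cases the assertion follows from Proposition~\ref{greedy} and (\ref{tree}).
\end{proof}

Stanley formulated his conjecture for all finitely generated $\ZZ^n$-graded modules. After a shift such a module is $\NN^n$-graded, and the dimensions of its homogeneous components are bounded. The next lemma replaces Lemma~\ref{heights} in this generality. We write $\mu_+(M)$ for the number of minimal generators of nonzero degree. We say that $x_i$ \emph{occurs} in an element of degree $c$ if $c(i)>0$.

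\begin{Lemma}\label{popular}
Suppose that $\dim_KM_a\leq m$ for all $a$, that $\pd M\leq p$ and that $\mu_+(M)>0$. Then some variable occurs in at least $\mu_+(M)/(28m^2p)$ elements of a minimal system of homogeneous generators of $M$.
\end{Lemma}

\begin{proof}
Assume first that $M_0=0$. Let $u_1,\ldots,u_\mu$ be the generators, with degrees $c_1,\ldots,c_\mu$, and choose $g\in\NN^n$ with $g\geq c_s$ for all $s$. For $a\leq b$, the map $M_a\to M_b$ will always be multiplication by $x^{b-a}$.

Let $P_s$ be a set of variables which generates a minimal prime of the monomial ideal $\Ann u_s$. This prime is associated to $M$, so $|P_s|\leq p$. Define $b_s(i)=c_s(i)$ for $x_i\in P_s$, and $b_s(i)=g(i)$ otherwise. Then $u_s$ has nonzero image in $M_{b_s}$.

For $W\subset X$, let $b_s^W$ be obtained from $b_s$ by replacing the entries in $W$ by $0$. Since $M_0=0$, there is a minimal set $W_s$ for which the map $M_{b_s^{W_s}}\to M_{b_s}$ is zero. Define a module $N$ over $K[W_s]$ by
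\[
N_a=M_{b_s^{W_s\setminus\supp a}},
\]
with the structure maps induced by those of $M$. This construction is an exact functor of $M$, and it sends each $S(-c)$ to a free module or to $0$. Hence $\pd N\leq p$.

For $x_i\in W_s$ the map $N_{\epsilon_i}\to M_{b_s}$ is nonzero, by the minimality of $W_s$, while $N_0\to M_{b_s}$ is zero. So $N$ has a minimal generator of degree $\epsilon_i$. Now (\ref{kraft}) with $t=1/(p+1)$ gives $|W_s|\leq em(p+1)$. Thus $D_s=P_s\cup W_s$ has at most $7mp$ elements.

Write $s\to s'$ if some variable of $D_s$ occurs in $u_{s'}$. If $s\not\to s'$, then $c_{s'}\leq b_s^{W_s}$, so $u_{s'}$ maps to zero in $M_{b_s}$. In particular $s\to s$ for all $s$.

Let $T$ be a set of indices with no arrow between two distinct elements, and let $a$ be the componentwise maximum of the $c_s$ with $s\in T$. Then $a\leq b_s$ for all $s\in T$. Among the generators indexed by $T$, only $u_s$ has nonzero image in $M_{b_s}$. So their images in $M_a$ are linearly independent, and $|T|\leq m$.

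By Tur\'an's theorem, at least $\mu^2/(2m)-\mu/2$ pairs of distinct indices are joined by an arrow. Counting the loops as well, we find an $s$ with at least $\mu/(2m)$ outgoing arrows. Some variable of $D_s$ therefore occurs in at least $\mu/(14m^2p)$ generators.

Now let $M_0$ be arbitrary. If $0\neq u\in M_0$ is a torsion element, we delete the at most $p$ variables of a minimal prime of $\Ann u$. Then $u$ is no longer a torsion element, and no new torsion appears in degree $0$. After at most $m$ such steps we have deleted a set $W$ of at most $mp$ variables, and we have a minor $M'$ in which $M'_0$ generates a free submodule $F$.

If at least half of the generators of nonzero degree involve a variable of $W$, we are done. Otherwise $M'/F$ has more than $\mu_+(M)/2$ minimal generators, namely those of nonzero degree in which no variable of $W$ occurs. Since $(M'/F)_0=0$ and $\pd M'/F\leq p$, the first case applies to $M'/F$.
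\end{proof}

\begin{Theorem}\label{modules}
Let $M\neq0$ be an $\NN^n$-graded module with generators and relations in degrees at most $d$, and with $\dim_KM_a\leq m$ for all $a$. If $\depth M\geq n-p$, then
\[
\sdepth M\geq n-\delta(M)\geq n-60m^2p^2\ln(3m+3md/p).
\]
\end{Theorem}

\begin{proof}
All nonzero minors of $M$ satisfy the same hypotheses, with their own number of variables. As long as a node $N$ has $\mu_+(N)>0$, we split it at the variable given by Lemma~\ref{popular}. The colon does not increase $\mu_+$, and it lowers the sum of the degrees of the generators. The deletion multiplies $\mu_+$ by at most $1-1/(28m^2p)$. So this stage stops. Since $\mu_+(M)\leq(3m+3md/p)^p$ by Lemma~\ref{count}, every path contains at most
\[
k=1+28m^2p^2\ln(3m+3md/p)
\]
deletions.

An end node $N$ is generated in degree $0$. So $N=F/U$, where $F$ is free of rank at most $m$ and generated in degree $0$. The module $U$ is generated in degrees at most $d$, has components of dimension at most $m$, and satisfies $\pd U\leq p$. We apply the first stage to $U$ and perform the same operations on $F$ and $N$. After at most $k$ further deletions on each path, the minor of $U$ is generated in degree $0$. The corresponding minor of $N$ is then free and generated in degree $0$. Hence $\delta(M)\leq2k$, which gives the stated bound.
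\end{proof}

\section{Applications to the $h$-regularity}

For a squarefree monomial ideal $I$, let $I^\vee$ be the ideal generated by the monomials $x_{X\setminus F}$ with $x_F\notin I$, where $x_F$ is the product of the variables in $F$. We use Alexander duality in the following form, due to Miller \cite{Mi} and R\"omer \cite{Ro}. If $I\subsetneq J$ are squarefree monomial ideals, then
\begin{equation}\label{dual}
\pd I^\vee/J^\vee=\reg J/I .
\end{equation}
This duality exchanges colons and deletions, so for squarefree ideals a bound for $\gamma$ follows from Theorem~\ref{main}. For arbitrary exponents we need a different measure of progress.

Let $M=J/I$. Denote by $P(M)$ the set of all $b\in(\NN\cup\{\infty\})^n$ such that $b\geq a$ for some $x^a\in J$, but for no $x^a\in I$. If $g\in\NN^n$ bounds the exponents of the generators of $I$ and $J$, then all entries $b(i)\geq g(i)$ play the same role. So $P(M)$ is essentially the characteristic poset of \cite{HVZ}. It has finitely many maximal elements, every element lies below one of them, and their finite entries satisfy $b(i)<g(i)$. Let $w(b)$ be the sum of the finite entries of $b$, and set
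\[
\Psi(M)=\sum_{b\ \text{maximal in}\ P(M)}2^{w(b)} .
\]

\begin{Lemma}\label{psi}
Let $M=J/I\neq0$.
\begin{enumerate}
\item[(a)] $\Psi(M\setminus x_i)\leq\Psi(M)$ for all $i$.
\item[(b)] If $I$ contains a monomial of degree at most $s$, then there is a variable $x_i$ with $\Psi(M:x_i)\leq(1-1/(2s))\Psi(M)$.
\item[(c)] If $r\geq1$ and $\reg M\leq r$, then $\Psi(M)\leq(2e(1+n/r))^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $b'$ be maximal in $P(M\setminus x_i)$. Extend it by the entry $0$, and choose a maximal element $b$ of $P(M)$ above this extension. Replacing $b(i)$ by $0$ gives a vector between two elements of $P(M)$, hence an element of $P(M)$. By the maximality of $b'$, the vector $b$ therefore restricts to $b'$. So $b'\mapsto b$ is injective, and $w(b')\leq w(b)$.

(b) The maximal elements of $P(M:x_i)$ are the vectors $b-\epsilon_i$, where $b$ is maximal in $P(M)$ and $b(i)\geq1$. Here $\infty-1=\infty$. Thus every term of $\Psi(M)$ with $b(i)<\infty$ is halved or disappears, and the others are unchanged. Each $b\in P(M)$ has a finite entry in the support of the given monomial. So for some $x_i$ in this support, the terms with $b(i)<\infty$ contribute at least $\Psi(M)/s$.

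(c) Let $b$ be maximal. For each $i$ with $b(i)=\infty$, take the colon by $x_i$ sufficiently often and then delete $x_i$. The finite entries of $b$ give a socle element of degree $w(b)$ in this minor. Hence $w(b)\leq r$ by Lemma~\ref{minor}.

To count the maximal elements, we polarize with respect to $g$. For a set $F$ of the new variables $x_{i,l}$, $1\leq l\leq g(i)$, let $\varphi(F)(i)$ be the largest $l\geq0$ with $x_{i,1},\ldots,x_{i,l}\in F$. The quotient $\widetilde M=\widetilde J/\widetilde I$ of the polarized ideals has the component $M_{\varphi(F)}$ in each degree with support $F$. This rule is exact, and it sends $S(-a)$ with $a\leq g$ to a free module generated in total degree $|a|$. So $\reg\widetilde M\leq r$.

For a maximal $b$, let $F_b$ consist of all new variables except the $x_{i,b(i)+1}$ with $b(i)<\infty$. Then $F_b$ is maximal among the sets $F$ with $x_F\in\widetilde J\setminus\widetilde I$. Its complement therefore gives a minimal generator of $\widetilde I^\vee/\widetilde J^\vee$ of degree at most $n$, and distinct $b$ give distinct generators. By (\ref{dual}) and Lemma~\ref{count}(a), there are at most $(e(1+n/r))^r$ of them.
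\end{proof}

\begin{Theorem}\label{hreg}
Let $I\subsetneq J$ be monomial ideals, and let $r\geq1$ be an integer with $\reg J/I\leq r$. Then
\[
\hreg J/I\leq\gamma(J/I)\leq9r^2\ln(6+6n/r).
\]
\end{Theorem}

\begin{proof}
Put $\Lambda=r\ln(6+6n/r)$. All nonzero minors of $M=J/I$ have regularity at most $r$.

Let $N=J'/I'$ be a nonzero minor over $S'$ with $I'\neq0$, and let $u$ be a minimal monomial generator of $N$. Then $\deg u\leq r$. The module $S'/(I':u)$ is a minor of $N$, so the nonzero ideal $I':u$ contains a monomial of degree at most $r+1$. Hence $I'$ contains a monomial of degree at most $2r+1$. We split $N$ at the variable given by Lemma~\ref{psi}(b). The colon multiplies $\Psi$ by at most $1-1/(4r+2)$, and the deletion does not increase $\Psi$. So this stage stops. As $\Psi\geq1$ for nonzero modules, a path to a nonzero end node contains at most $(4r+2)\ln\Psi(M)\leq(4r+2)\Lambda$ colons.

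A nonzero end node is an ideal $L\subset S'$ with $\reg L\leq r$. If $L=S'$, it is a leaf. Otherwise $L$ is generated in degrees at most $r$, and $\ln\Psi(S'/L)\leq\Lambda$. We split at the variable given by Lemma~\ref{psi}(b) for $S'/L$ with $s=r$. We repeat this until the ideal is zero or the unit ideal. Before each colon the ideal is proper, so its quotient has $\Psi\geq1$. Hence each path receives at most $1+2r\Lambda$ further colons.

In total $\gamma(M)\leq(6r+2)\Lambda+1\leq9r\Lambda$. The first inequality of the theorem is part of (\ref{tree}).
\end{proof}

By (\ref{tree}), the same number bounds the regularity of $J/I$ over every other field.

A simplicial complex is \emph{$r$-Leray} over $K$ if none of its induced subcomplexes has homology over $K$ in dimensions $\geq r$. It is \emph{$k$-collapsible} if all its faces can be removed by successively deleting intervals $[R,F]$, where $|R|\leq k$ and $F$ is the only facet of the current complex containing $R$. Wegner \cite{We} showed that $k$-collapsible complexes are $k$-Leray. The converse is false, and the gap was studied by Matou\v sek and Tancer \cite{MT}. Theorem~\ref{hreg} limits its size.

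\begin{Corollary}\label{leray}
Let $r\geq1$. Every $r$-Leray complex $\Delta$ on $n$ vertices is $k$-collapsible for $k=\lfloor9r^2\ln(6+6n/r)\rfloor$.
\end{Corollary}

\begin{proof}
By Hochster's formula, $\reg K[\Delta]\leq r$. So $K[\Delta]$ has a reduced splitting tree with at most $k$ colons on each path to a nonzero leaf. Since $I_\Delta$ is squarefree, no variable is used twice on a path. The factors of the associated filtration are therefore of the form $x_RK[F]$, with $R\subset F$ and $|R|\leq k$.

The first factor is a submodule of $K[\Delta]$. This means that $F$ is the only facet containing $R$. The quotient is the Stanley--Reisner ring of $\Delta\setminus[R,F]$, and we continue along the filtration.
\end{proof}

In particular, let $I$ be a monomial ideal with an $r$-linear resolution. In \cite{HSZ}, Soleyman Jahan's conjecture is reduced to this case, where it asks for a Stanley decomposition of $I$ generated in degree $r$. Theorem~\ref{hreg} always provides one generated in degrees at most $9r^2\ln(6+6n/r)$.

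\end{document}
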